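\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{m-thm}{Main Theorem}
\numberwithin{equation}{section}

\newcommand\R{\mathbb R}
\renewcommand\S{\mathbb S}
\renewcommand\H{\mathscr H}
\newcommand\p{\partial}
\newcommand\e{\varepsilon}
\newcommand\na{\nabla}
\newcommand\Om{\Omega}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Sing}{Sing}

\begin{document}

\title[Nonlinear free boundaries in $\R^3$]{Regularity for nonlinear free boundary problems in $\R^3$ with large ellipticity ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study nonnegative minimizers of $\int F(|\na u|^2)+\lambda^2\chi_{\{u>0\}}$ in $\R^3$. Karakhanyan showed that conical free boundaries are flat if $F''$ is pointwise small. We prove two results in which $F''$ may be arbitrarily large. First, conical free boundaries remain flat under every uniformly small perturbation of $F'$. In particular, it suffices that $F''$ be small in $L^1$. Second, for every admissible $F$, a minimizer which is nearly axially symmetric has a smooth free boundary. The second result assumes neither the existence of tangent cones nor a bound on the curvature.
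\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with nonnegative minimizers of
\begin{equation}\label{eq:J}
J_F(u)=\int F(|\na u|^2)+\lambda^2\chi_{\{u>0\}}
\end{equation}
in three dimensions. As in \cite{ACF,K}, we assume that $F\in C^{2,1}_{loc}[0,\infty)$, $F(0)=0$, and
\begin{equation}\label{eq:F}
c_0\le F'(t)\le C_0,\qquad 0\le F''(t)\le \frac{C_1}{1+t}
\end{equation}
for some positive constants. We take $\lambda^2=2F'(1)-F(1)$, so that the Bernoulli condition on $\Gamma=\p\{u>0\}$ reads $|\na u|=1$. A \emph{global minimizer} is a function $u\ge0$ with $\Gamma\ne\emptyset$ which minimizes $J_F$ in every ball. It is \emph{flat} if it is a translate of $(x\cdot e)^+$ for a unit vector $e$.

Part (a) of the Main Theorem of Karakhanyan \cite{K} implies that a global minimizer in $\R^3$ is flat if $\Gamma$ is a cone and
\begin{equation}\label{eq:small}
\sup_{[0,1]}F''<\tfrac32F'(1).
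\end{equation}
Part (b) of that theorem gives regularity at a point under \eqref{eq:small}, provided that $\Gamma$ has bounded first variation and its mean curvature decays at a power rate. These hypotheses are used to produce a tangent cone. We prove the following.

\begin{m-thm}
Let $n=3$ and let $F$ satisfy \eqref{eq:F}.
\begin{itemize}
\item[(a)] For every $F_0$ satisfying \eqref{eq:F} and \eqref{eq:small} there is $\eta>0$, depending only on $F_0$, with the following property. If $|F'-F_0'|\le\eta$ on $[0,\infty)$, then every global minimizer of $J_F$ whose free boundary is a cone is flat. In particular, there is an absolute constant $\eta_0>0$ such that this conclusion holds whenever
\[
\int_0^\infty F''\le\eta_0F'(0).
\]
\item[(b)] With no further condition on $F$, there is $\e=\e(F)>0$ with the following property. Let $u$ minimize $J_F$ in $B_1$, and suppose that $|u\circ R-u|\le\e$ for all rotations $R$ about some line through the origin. Then $\Gamma\cap B_{1/2}$ is a $C^{2,\alpha}$ surface. Moreover, every axially symmetric global minimizer is flat.
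\end{itemize}
\end{m-thm}

In (a) the constant $\eta$ does not depend on $\sup F''$, and no symmetry is assumed. In (b) the smallness condition, the cone condition and the curvature conditions of \cite{K} are all replaced by approximate symmetry. By the Lipschitz estimate, (b) also applies to minimizers that are only invariant under a rotation of sufficiently high finite order. We do not settle whether all minimizers in $\R^3$ are regular for every $F$ in \eqref{eq:F}, even for cones. The constants $\eta$ and $\e$ come from compactness and are not explicit.

For $F(t)=t$, the monotonicity formula of Weiss \cite{W} reduces regularity to the classification of cones. Minimizing cones are flat for $n=3$ \cite{CJK}, $n=4$ \cite{JS} and $n\le6$ \cite{OAI}, but not for $n=7$ \cite{DJ}. Axially symmetric stable solutions are one-dimensional for $n\le5$ \cite{FR}. For nonlinear $F$ no such reduction is known. De Rosa, Neumayer and Yu \cite{DNY} proved that the singular set has dimension less than $n-2$ for general uniformly convex integrands, and they announce a singular minimizer in $\R^3$ in that larger class. Full regularity in $\R^3$ has been obtained only near the linear case: see \cite{P} for the $p$-Laplacian with $p$ close to $2$, and \cite{K2} for $F'$ of small oscillation together with a pointwise bound on $F''/F'$.

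Our proofs do not use the second variation of $J_F$, which depends on the pointwise values of $F''$. Part (a) combines a compactness argument, in the spirit of \cite{P}, with the convexity of the components of the zero set, observed in \cite{CJK,K}. For part (b) we first show that a singular point would produce a double cone like the one in \cite{AC}. Here we count the nodal domains of the difference between $u$ and its dilations. This adapts the zero number method for parabolic equations \cite{Ma} and a familiar cut-and-paste property of minimizers \cite{Mo}. We then open a neck in the double cone and compute the gain of energy exactly.

The sections are arranged as follows. Section \ref{sec:2} collects the known results that we use. Section \ref{sec:3} treats conical free boundaries without symmetry. The double cone is studied in Section \ref{sec:4} and the nodal domains in Section \ref{sec:5}. The Main Theorem is proved in Section \ref{sec:6}.

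\subsection*{Notation}
We write $\Om=\{u>0\}$, $Z=\{u=0\}$, and $\Sing$ for the set of points of $\Gamma$ near which $\Gamma$ is not a $C^{1,\alpha}$ surface. We put
\[
G(s)=F(s^2),\qquad g=G',\qquad m(s)=\frac{sg'(s)}{g(s)}\ge1,\qquad A(\xi)=2F'(|\xi|^2)\xi .
\]
Thus $\lambda^2=g(1)-G(1)$, the function $m$ is locally Lipschitz, and $DA$ is uniformly elliptic and locally Lipschitz. For $x=(x',z)$ we write $\varrho=|x'|$, and $\ell=\{\varrho=0\}$ is the axis. Axially symmetric sets and functions are identified with their traces on the meridian half-plane $\{(\varrho,z):\varrho\ge0\}$.

\section{Preliminary results}\label{sec:2}

For a fixed $F$ we use the following properties of minimizers. See \cite{ACF,MW} for (P1)--(P3), \cite{ACF} and \cite[Section 4]{DNY} for (P4), and \cite[Theorem 1.3]{DNY} for (P5).
\begin{itemize}
\item[(P1)] $u$ is locally Lipschitz, with a uniform interior bound in balls that meet $\Gamma$. We have $\dv A(\na u)\ge0$. In $\Om$ equality holds and $u\in C^{2,\alpha}$.
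\item[(P2)] $u$ grows at least linearly from points of $\Gamma$, and both $\Om$ and $Z$ have uniformly positive density there.
\item[(P3)] Locally uniform limits of minimizers are minimizers, and the free boundaries converge locally in Hausdorff distance.
\item[(P4)] If $u$ is uniformly close enough to $(x\cdot e)^+$ in $B_1$, then $\Gamma\cap B_{1/2}$ is a $C^{1,\alpha}$ graph with bounded norm. Near a regular point, $\Gamma$ is $C^{2,\alpha}$, $u$ is $C^{2,\alpha}$ up to $\Gamma$, and $|\na u|=1$ on $\Gamma$.
\item[(P5)] In $\R^3$ we have $\H^1(\Sing)=0$.
\end{itemize}
By (P3) and (P4), a blow-up at a singular point is a global minimizer which is singular at the origin.

We also need unique continuation \cite{GL,Han}.
\begin{itemize}
\item[(U)] Let $w\not\equiv0$ solve $\dv(B\na w)=0$ in a connected open set, with $B$ symmetric, locally Lipschitz and uniformly elliptic. At each point $x_0$ there is a nonzero homogeneous polynomial $P$, of some degree $d$, such that $B_{ij}(x_0)P_{ij}=0$ and $r^{-d}w(x_0+r\,\cdot)\to P$ in $C^1_{loc}$ as $r\to0$.
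\end{itemize}
This applies to differences of solutions of $\dv A(\na u)=0$. It also applies to
\begin{equation}\label{eq:phi}
\phi=x\cdot\na u-u,
\end{equation}
which solves $\dv(DA(\na u)\na\phi)=0$ in $\Om$.

\begin{lemma}\label{lem:cauchy}
If $\phi=0$ on an open piece of the regular free boundary, then $\phi\equiv0$ in the adjacent component of $\Om$.
\end{lemma}
\begin{proof}
On this piece $x$ is tangent to $\Gamma$. With $\nu=\na u$ we get $\p_\nu\phi=x\cdot D^2u\,\nu=\frac12x\cdot\na|\na u|^2=0$. Extend $\phi$ by zero across the piece, extend the coefficients as Lipschitz functions, and apply (U).
\end{proof}

\begin{lemma}\label{lem:flat}
A global minimizer $u$ is flat in each of the following cases:
\begin{itemize}
\item[(i)] some blow-down of $u$ is regular at the origin;
\item[(ii)] $u$ is invariant under the translations in one direction;
\item[(iii)] $u=z$ in $\{z>0\}$.
\end{itemize}
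\end{lemma}
\begin{proof}
(i) Property (P4) applies at arbitrarily large scales, so $\Gamma$ is a plane. Then $u$ has the Cauchy data of an affine function on $\Gamma$, and (U) applies as in Lemma \ref{lem:cauchy}.

(ii) A blow-down has the same invariance, so by (P5) it has no singular points. Now use (i).

(iii) Let $c=\sup_{\{z<0\}}u/|z|$, which is finite by (P1). Suppose that $c>0$, and take $(x_k',z_k)$ along which the supremum is approached. A subsequence of $u((x_k',0)+|z_k|x)/|z_k|$ converges to a global minimizer $v$. It satisfies $v=z$ for $z>0$ and $v\le c|z|$ for $z<0$, with equality at $-e_3$. The strong maximum principle gives $v=c|z|$ for $z<0$, contrary to (P2).
\end{proof}

\section{Conical free boundaries}\label{sec:3}

\begin{lemma}\label{lem:cone}
Let $u$ be a global minimizer such that $\Gamma$ is a cone with vertex $0$. Then $u$ is homogeneous of degree one and $|\na u|\le1$. If $Z\setminus\{0\}$ is connected, then $u$ is flat.
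\end{lemma}
\begin{proof}
The set $\Sing$ is a cone, so $\Sing\subset\{0\}$ by (P5). On $\Gamma\setminus\{0\}$ we have $\phi=0$, hence $u$ is homogeneous by Lemma \ref{lem:cauchy}. The function $|\na u|^2$ is homogeneous of degree zero and is a subsolution of the linearized equation. The strong maximum principle therefore gives $|\na u|\le1$.

It follows that $u_{\nu\nu}\le0$ on $\Gamma\setminus\{0\}$. By the equation, the mean curvature of $\p Z$ is $-m(1)u_{\nu\nu}\ge0$. Hence the boundary of $Z\cap\S^2$ has nonnegative geodesic curvature. If $Z\cap\S^2$ is connected, it is a disc by the Gauss--Bonnet theorem, and being convex it lies in a closed hemisphere. After a rotation, $\Om\supset\{z>0\}$.

Put $c=\inf_{\{z>0\}}u/z$. The function $w=u-cz\ge0$ is homogeneous and satisfies $DA(\na u)_{ij}w_{ij}=0$ in $\{z>0\}$. If $w\not\equiv0$ there, Hopf's lemma gives $w\ge c'z$ with $c'>0$, which contradicts the choice of $c$. So $u=cz$ in $\{z>0\}$. The Bernoulli condition gives $c=1$, and Lemma \ref{lem:flat}(iii) applies.
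\end{proof}

The next lemma uses no bound on $F_k''$.

\begin{lemma}\label{lem:comp}
Let $F_0$ and $F_k$ satisfy \eqref{eq:F}, with constants that may depend on $k$, and let $F_k'\to F_0'$ uniformly. Let $v_k$ be global minimizers of $J_{F_k}$ with $|\na v_k|\le1$ and $0\in\p\{v_k>0\}$. Then a subsequence converges locally uniformly to a global minimizer $v$ of $J_{F_0}$ with $0\in\p\{v>0\}$. Moreover, on each compact subset of the interior of $\{v=0\}$ we have $v_k=0$ for large $k$.
\end{lemma}
\begin{proof}
All constants below depend only on $F_0$. Suppose that $v_k\le\e$ in $B_1$. Comparison with $\min\{v_k,2\e(|x|-\frac12)^+\}$ gives $|\{v_k>0\}\cap B_{1/2}|\le C\e^2$. Now $v_k$ is a subsolution of the linear equation with scalar coefficient $F_k'(|\na v_k|^2)$, which is bounded above and below uniformly. The De Giorgi--Moser estimate yields
\[
\sup_{B_{1/4}}v_k\le C\|v_k\|_{L^2(B_{1/2})}\le C\e^2 .
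\]
For small $\e$ we can rescale and iterate this about every point of $B_{1/2}$. Thus there is $\e_0>0$ such that $v_k\le\e_0r$ in $B_r(x)$ implies $v_k=0$ in $B_{r/2}(x)$. This gives the last assertion, and shows that $0\in\p\{v>0\}$ for any limit $v$.

Let $w\ge0$ agree with $v$ outside $B_R$. Choose a cutoff $\zeta$ equal to $1$ on $B_R$ and supported in $B_{R+\delta}$, and compare $v_k$ with $\zeta w+(1-\zeta)v_k$. In the annulus the gradient of this function is at most $1+o(1)$. By lower semicontinuity, $J_{F_0}(v;B_R)\le J_{F_0}(w;B_R)+C|B_{R+\delta}\setminus B_R|$. Let $\delta\to0$.
\end{proof}

\begin{thm}\label{thm:open}
Let $F_0$ satisfy \eqref{eq:F}, and suppose that all homogeneous global minimizers of $J_{F_0}$ in $\R^3$ are flat. Then there is $\eta>0$ such that, if $F$ satisfies \eqref{eq:F} and $|F'-F_0'|\le\eta$, every global minimizer of $J_F$ with conical free boundary is flat.
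\end{thm}
\begin{proof}
Otherwise there are $F_k$ with $F_k'\to F_0'$ uniformly, and nonflat global minimizers $u_k$ of $J_{F_k}$ whose free boundaries $\Gamma_k$ are cones with vertex $0$. Let $Z_k=\{u_k=0\}$. By Lemmas \ref{lem:cone} and \ref{lem:comp} we may assume that $u_k\to z^+$, and that $Z_k$ contains the cone $K=\{z\le-|x|/10\}$.

Fix $\delta=1/100$. We claim that for large $k$, all $x\in\Gamma_k\cap\S^2$ and all $r\in(0,1]$, there is a unit vector $e$ such that
\begin{equation}\label{eq:reif}
\{y\in B_r(x):(y-x)\cdot e\le-\delta r\}\subset Z_k,\qquad
u_k>0\ \text{ on }\{y\in B_r(x):(y-x)\cdot e\ge\delta r\}.
\end{equation}
If this fails for $x_k$ and $r_k$, let $v$ be a limit of $v_k(y)=u_k(x_k+r_ky)/r_k$. If $r_k$ stays away from zero, then $v$ is a translate of $z^+$. If $r_k\to0$, the identity $(x_k+r_ky)\cdot\na v_k=r_kv_k$ shows that $v$ is invariant in the direction $\lim x_k$. Then $v$ is flat by Lemma \ref{lem:flat}(ii). In both cases Lemma \ref{lem:comp} gives \eqref{eq:reif} for large $k$, a contradiction.

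Fix a large $k$ and $x\in\Gamma_k\cap\S^2$. Let $D_j$ be the first set in \eqref{eq:reif} for $r=r_j=2^{-j}$. It is a convex subset of $Z_k\setminus\{0\}$. By \eqref{eq:reif}, every ball of radius at least $r_j/8$ contained in $Z_k\cap B_{r_j}(x)$ meets $D_j$. Both $D_j\cap B_{r_{j+1}}(x)$ and $K\cap B_1(x)$ contain such balls, at the scales $r_{j+1}$ and $1$ respectively. Hence $D_j$ meets $D_{j+1}$ for every $j$, and $K$ meets $D_0$. It follows that $x$ lies in the component of $Z_k\setminus\{0\}$ which contains $K\setminus\{0\}$.

Every component of $Z_k\setminus\{0\}$ contains a point of $\Gamma_k\cap\S^2$. So $Z_k\setminus\{0\}$ is connected, and $u_k$ is flat by Lemma \ref{lem:cone}. This is a contradiction.
\end{proof}

\section{The double cone}\label{sec:4}

Let $\theta$ be the angle from the positive $z$-axis, and let $D=\{\theta_-<\theta<\theta_+\}$ with $0<\theta_-<\theta_+<\pi$. In this section $u=|x|f(\theta)$ is a solution in $D$, with
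\begin{equation}\label{eq:band}
f\in C^2[\theta_-,\theta_+],\qquad f>0\ \text{ in }(\theta_-,\theta_+),\qquad f(\theta_\pm)=0,\qquad |f'(\theta_\pm)|=1 .
\end{equation}

\subsection{The profile}
Put $k=f+f''$ and $s=|\na u|=\sqrt{f^2+f'^2}>0$. The components of $\na u$ in the meridian half-plane are $q=f\sin\theta+f'\cos\theta$ and $\zeta=f\cos\theta-f'\sin\theta$. We have
\begin{equation}\label{eq:ode}
q'=k\cos\theta,\qquad \zeta'=-k\sin\theta,\qquad ss'=kf',\qquad
\Big(1+(m(s)-1)\frac{f'^2}{s^2}\Big)k=-\frac q{\sin\theta},
\end{equation}
where the last relation is the equation for $u$. So $q$ solves a linear first order ODE. It is positive at a maximum point $\theta_*$ of $f$, hence everywhere. Therefore $k<0$ and $f''<0$. On each side of $\theta_*$, the function $s$ increases from $s_0=f(\theta_*)$ to $1$ as we move away from $\theta_*$.

On each of these two branches we use $s\in(s_0,1]$ as the variable. Let $b=-\zeta$ on the branch $\theta<\theta_*$ and $b=\zeta$ on the other. Then $q=\sqrt{s^2-b^2}$. Set
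\[
a=\frac{db}{ds}=\frac{s\sin\theta}{|f'|},\qquad c=\frac f{|f'|}=\frac{sa-b}q .
\]
Differentiation with the help of \eqref{eq:ode} gives, on both branches,
\begin{equation}\label{eq:ac}
s\frac{da}{ds}=-(m+2c^2)a,\qquad
s\frac{dc}{ds}=-(1+c^2)c-(m+c^2)\Big(c+\frac bq\Big).
\end{equation}

\begin{lemma}\label{lem:even}
We have $\theta_*=\pi/2$, and $u$ is even in $z$.
\end{lemma}
\begin{proof}
The two branches start from $b(s_0)=\pm s_0\cos\theta_*$. Suppose that $\theta_*\ne\pi/2$, and label them so that $b_1(s_0)>b_2(s_0)$. The functions $T_i=1/c_i$ vanish at $s_0$ and satisfy
\[
\frac s2\frac{d}{ds}T_i^2=2+(1+m)T_i^2+(1+mT_i^2)T_i\frac{b_i}{q_i}.
\]
Hence $T_i^2\sim4(s-s_0)/s_0$, and so $a_1/a_2\to1$ as $s\to s_0$. Subtracting the two equations, we find that $T_1^2-T_2^2$ is increasing near $s_0$. Thus $c_1<c_2$ there.

Since $c_1(1)=c_2(1)=0$, there is a first $s_1\in(s_0,1]$ at which $c_1=c_2$. On $(s_0,s_1)$ we have $s\frac d{ds}\log(a_1/a_2)=2(c_2^2-c_1^2)>0$. So $a_1>a_2$ there, and $b_1(s_1)>b_2(s_1)$. As $b/q$ increases with $b$, \eqref{eq:ac} gives $\frac d{ds}(c_1-c_2)<0$ at $s_1$. This is impossible, because $c_1-c_2$ reaches zero from below. Thus $\theta_*=\pi/2$, and evenness follows from uniqueness for the ODE satisfied by $f$.
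\end{proof}

From now on we work on the upper branch and write $\theta_0=\theta_-$. As $s$ decreases from $1$ to $s_0$, the angle $\theta$ increases from $\theta_0$ to $\pi/2$, and $a$ increases from $\sin\theta_0$ to $\infty$. Define
\[
\kappa=1-\frac{ab}s=\frac{q\cos\theta}{f'},\qquad \omega=a\cos\theta,\qquad y=\cos^2\theta .
\]
Then $\tan\theta=aq/(s\kappa)$. Since $f''(\pi/2)=-2s_0$, both $\kappa$ and $\omega$ tend to $1/2$ as $\theta\to\pi/2$.

The functions $s$, $\kappa$ and $\omega$ are positive and Lipschitz in $y\in[0,\cos^2\theta_0]$. Indeed, \eqref{eq:ode} shows that $s'$, $q'$ and $k'$ are $O(\cos\theta)$. Since $(f''\cos\theta+f'\sin\theta)'=k'\cos\theta$, we also get $(f'/\cos\theta)'=O(\cos\theta)$.

\subsection{Opening a neck}
We construct a competitor whose gradient has constant length on each member of a family of hyperboloids. For $\delta>0$, $t\in\R$ and $s\in(s_0,1]$, put $R=\sqrt{t^2+\delta}$ and
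\begin{equation}\label{eq:param}
\xi=\Big(\sqrt{s^2-\frac{b^2t^2}{R^2}},\,-\frac{bt}R\Big),\qquad
(\varrho,z)=(0,t)+\frac{Ra}s\,\xi,\qquad V=R(sa-b).
\end{equation}
Then $|\xi|=s$ and $z=\kappa t$. For fixed $s$ the point $x=(\varrho,z)$ traces the hyperboloid
\begin{equation}\label{eq:hyp}
\varrho^2=\delta a^2+z^2\tan^2\theta,\qquad\text{that is,}\qquad y|x|^2=z^2+\delta\omega^2 .
\end{equation}
These hyperboloids foliate $\{\varrho^2\ge\delta\sin^2\theta_0+z^2\tan^2\theta_0\}\subset D$. So $V=V(x,\delta)$ is a $C^1$ function on this region. It is positive for $s<1$ and vanishes for $s=1$, because $sa-b=cq$. We set $V=0$ on the remaining part $E_\delta$ of $D$.

From \eqref{eq:param} we get $dV=\xi\cdot dx-\frac b{2R}\,d\delta$. With $N=Ra=\sqrt{\varrho^2+(1-\kappa)^2z^2/\kappa^2}$, this gives
\begin{equation}\label{eq:V}
V=Ns\Big(1-\frac{(1-\kappa)y}{\omega^2}\Big),\qquad
\na_xV=\frac sN\Big(\varrho,-\frac{1-\kappa}\kappa z\Big),\qquad
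\p_\delta V=-\frac{s(1-\kappa)}{2N}.
\end{equation}
For $\delta=0$, formula \eqref{eq:param} gives the point at distance $|t|q/f'$ from the origin on the ray of angle $\theta$ or $\pi-\theta$, and the value $|t|fq/f'$. Thus $V(\cdot,0)=u$.

The expressions in \eqref{eq:V} are Lipschitz in $y$, and $y=z^2/|x|^2+O(\delta/|x|^2)$ by \eqref{eq:hyp}. Hence in $D\setminus E_\delta$
\begin{equation}\label{eq:est1}
|\na_xV-\na u|\le\frac{C\delta}{|x|^2},\qquad |\p_\delta V|\le\frac C{|x|},\qquad
|V-u-\delta h|\le\frac{C\delta^2}{|x|^3},
\end{equation}
where $h=\p_\delta V(\cdot,0)$. In $E_\delta$ we have $z^2/|x|^2>\cos^2\theta_0-C\delta/|x|^2$. Therefore
\begin{equation}\label{eq:est2}
\H^2(E_\delta\cap\p B_r)\le C\delta,\qquad\text{and}\qquad
u\le\frac{C\delta}{|x|},\quad 1-|\na u|\le\frac{C\delta}{|x|^2}\quad\text{in }E_\delta .
\end{equation}

\begin{prop}\label{prop:neck}
Let $\zeta_0\in C_0^\infty(B_2)$ satisfy $0\le\zeta_0\le1$ and $\zeta_0=1$ on $B_1$. The Lipschitz function $w_\e(x)=V(x,\e^2\zeta_0(x))$ vanishes on $\p D$ and equals $u$ outside $B_2$. As $\e\to0$,
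\[
J_F(w_\e;D\cap B_2)-J_F(u;D\cap B_2)=-\frac{\pi^2}6s_0\,g(s_0)\,\e^3+o(\e^3).
\]
\end{prop}
\begin{proof}
For $w\ge0$ in $D$ define
\[
\mathcal E(w)=G(|\na w|)+\lambda^2\chi_{\{w>0\}}-G(|\na u|)-\lambda^2-A(\na u)\cdot\na(w-u).
\]
Since $\dv A(\na u)=0$ in $D$, the energy difference in the statement equals $\int_D\mathcal E(w_\e)$. Where $w>0$ we have $|\mathcal E(w)|\le C|\na w-\na u|^2$. Almost everywhere on $\{w=0\}$ we have
\[
|\mathcal E(w)|=\big|\,|\na u|\,g(|\na u|)-G(|\na u|)-\lambda^2\big|\le C(1-|\na u|).
\]
Let $v=V(\cdot,\e^2)$. By \eqref{eq:est1} and \eqref{eq:est2}, the annulus $B_2\setminus B_1$ contributes $O(\e^4)$ to $\int_D\mathcal E(w_\e)$. Also
\begin{equation}\label{eq:cubic}
\int_{D\cap B_1}|\mathcal E(v)|\le C\int_0^1\min\{r^2,\e^4r^{-2}\}\,dr\le C\e^3 .
\end{equation}
Put $I=J_F(v;D\cap B_1)-J_F(u;D\cap B_1)$. The divergence theorem and the same estimates give
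\begin{equation}\label{eq:flux}
\int_{D\cap B_1}\mathcal E(v)=I-\int_{D\cap\p B_1}(v-u)A(\na u)\cdot x=I-k_1\e^2+O(\e^4)
\end{equation}
for a constant $k_1$.

We now compute $I$. On $\{v>0\}$,
\[
G(|\na v|)+\lambda^2=g(1)-\int_{s_0}^1g(s)\chi_{\{|\na v|<s\}}\,ds .
\]
The set $\{v>0,\ |\na v|<s\}$ is the exterior of the hyperboloid \eqref{eq:hyp}. Its volume in $B_1$ is $\frac{4\pi}3\cos\theta\,(1-\e^2a^2)_+^{3/2}$. The same formulas hold for $u$, with $\e=0$. Hence
\[
\frac{3I}{4\pi}=g(1)\cos\theta_0\big[(1-\e^2\sin^2\theta_0)^{3/2}-1\big]
-\int_{s_0}^1g(s)\cos\theta\,\big[(1-\e^2a^2)_+^{3/2}-1\big]\,ds .
\]
Take $a$ as the variable of integration. By \eqref{eq:ac},
\[
g(s)\cos\theta\,|ds|=\mu(a)\frac{da}{a^4},\qquad \mu=\frac{s\,g(s)\,\omega\,a^2}{m+2c^2}.
\]
The function $\mu$ is bounded. Since $c/a=f/(s\sin\theta)\to1$, we have $\mu(a)\to s_0g(s_0)/4$ as $a\to\infty$.

Write $(1-\tau^2)_+^{3/2}-1=-\frac32\tau^2+\Xi(\tau)$. Then $0\le\Xi(\tau)\le C\min\{\tau^2,\tau^4\}$, and
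\[
\int_0^\infty\frac{\Xi(\tau)}{\tau^4}\,d\tau=\int_0^\infty\frac{1-(1-\tau^2)_+^{1/2}}{\tau^2}\,d\tau=\frac\pi2 .
\]
Substitute $\tau=\e a$ in the term containing $\Xi$ and use dominated convergence. We obtain
\[
I=k_2\e^2-\frac{4\pi}3\cdot\frac{s_0g(s_0)}4\cdot\frac\pi2\,\e^3+o(\e^3)
\]
for a constant $k_2$. By \eqref{eq:cubic} and \eqref{eq:flux} we must have $k_1=k_2$, and the proposition follows.
\end{proof}

\section{Nodal domains}\label{sec:5}

In this section $u$ is an axially symmetric global minimizer. By (P5), $\Sing\subset\ell$. At a regular point of $\Gamma\cap\ell$ the tangent plane is horizontal, so such points are isolated in $\Gamma\cap\ell$. In particular
\begin{equation}\label{eq:null}
\H^1(\Gamma\cap\ell)=0 .
\end{equation}
The origin may be any point of $\ell$, and $\phi$ is given by \eqref{eq:phi}.

\subsection{The zeros of $\phi$}

\begin{lemma}\label{lem:zeros}
Suppose that $u$ is not flat. Then:
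\begin{itemize}
\item[(i)] the zeros of $\phi$ on $\Om\cap\ell$ are isolated;
\item[(ii)] in the meridian half-plane, the common zeros of $\phi$ and $\na\phi$ in $\Om$ are isolated;
\item[(iii)] $\phi$ does not vanish identically on any arc of $\Gamma\setminus\ell$.
\end{itemize}
\end{lemma}
\begin{proof}
Consider first an axially symmetric $w\not\equiv0$ as in (U), with rotation equivariant coefficients. At a point of $\ell$, the polynomial $P$ becomes a zonal harmonic after stretching the $z$-variable. It does not vanish at the poles, and its zeros on a meridian are simple. At a point off $\ell$, the polynomial $P$ depends only on the two meridian variables, and it is harmonic after a linear change of these. In both cases $P$ and $\na P$ have no common zero in the meridian plane, except possibly the origin. Thus the zeros of $w$ on $\ell$ are isolated, and so are the common zeros of $w$ and $\na w$.

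In view of this and Lemma \ref{lem:cauchy}, it suffices to show that $\phi$ cannot vanish identically in a component $D$ of $\Om$. If it does, then $D$ is a cone and $u$ is homogeneous in $D$.

Suppose that $D$ contains a half-axis, say the upper one. Then $w=u-u(e_3)z$ vanishes on it, so $w\equiv0$ in $D$ by the first paragraph. Hence $D=\{z>0\}$, and $u=z$ there by the Bernoulli condition. By Lemma \ref{lem:flat}(iii), $u$ is flat, contrary to our assumption.

Otherwise $D=\{\theta_-<\theta<\theta_+\}$, and $0<\theta_-<\theta_+<\pi$ by \eqref{eq:null}. The two boundary cones are regular away from $0$, so \eqref{eq:band} holds. Replacing $u$ by $w_\e$ in $D$ lowers the energy, by Proposition \ref{prop:neck}. This contradicts minimality.
\end{proof}

\subsection{Comparison with dilations}

\begin{lemma}\label{lem:bounded}
If $u_1$ and $u_2$ are global minimizers, then no component of $\{u_1\ne u_2\}$ is bounded.
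\end{lemma}
\begin{proof}
Let $U$ be a bounded component, say with $u_2>u_1$ in $U$. Each function is a competitor for the other in $U$, so $J_F(u_1;U)=J_F(u_2;U)$. Hence the function $v$ equal to $u_2$ in $U$ and to $u_1$ elsewhere is a minimizer in every ball. Let $D$ be the component of $\{v>0\}$ containing $U$. In $D$, the function $v$ is a solution and $u_1\le v$ is a subsolution. The strong maximum principle gives $u_1<v$ in $D$, so $D=U$. Thus $v$ is a positive solution in a bounded domain with zero boundary values, which is impossible.
\end{proof}

\begin{lemma}\label{lem:sign}
Suppose that $u$ is not flat. Let $\gamma:[0,1)\to\{\varrho\ge0\}$ be a simple curve with $\gamma(t)\to0$ as $t\to1$. Assume that $\gamma$ is either a segment of $\ell$ or an arc of $\Gamma\setminus\ell$. Then $\phi$ changes sign only finitely many times along $\gamma$. In the first case only points of $\Om$ are considered.
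\end{lemma}
\begin{proof}
Call $r$ \emph{good} if $\p B_r$ contains no singular point, no regular point of $\Gamma$ with $\phi=0$, and no point of $\Om$ with $\phi=|\na\phi|=0$. The radii which are not good form a meagre set. For the singular points this follows from (P5), and for the points of $\Om$ from Lemma \ref{lem:zeros}(ii). At a regular point $x\ne0$ of $\Gamma$ with $\phi=0$, the free boundary curve is off the axis and tangent to the radius. So $|x|$ is a local coordinate on it, and Lemma \ref{lem:zeros}(iii) applies. Fix a good $r$ with $\gamma\subset B_r$.

Let $u_\tau(x)=u((1+\tau)x)/(1+\tau)$ for small $\tau>0$. Then $(u_\tau-u)/\tau\to\phi$ in $C^1_{loc}(\Om)$. Near a regular point of $\Gamma$ we can write $u=\bar u^+$, with $\bar u\in C^2$ and $\na\bar u\ne0$. If $\phi\ne0$ at this point, then in a fixed small box the set $\{u_\tau\ne u\}$ is the connected supergraph $\{\max(\bar u,\bar u_\tau)>0\}$. On it, $u_\tau-u$ has the sign of $\phi$.

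It follows that every point of $\p B_r$ has a neighbourhood in which, for all small $\tau$, the set $\{u_\tau\ne u\}$ has at most two components. By compactness there is $L$, independent of $\tau$, such that at most $L$ components of $B_{2r}\cap\{u_\tau\ne u\}$ meet $\p B_r$.

Suppose that the lemma fails. Choose points $P_0,\dots,P_{2L}$ in this order on $\gamma$, with $\phi(P_i)<0$ for even $i$ and $\phi(P_i)>0$ for odd $i$. For small $\tau$, the points of $\Om$ near $P_i$ lie in one component $U_i$ of $B_{2r}\cap\{u_\tau\ne u\}$, in which $u_\tau-u$ has the sign of $\phi(P_i)$. By Lemma \ref{lem:bounded}, each $U_i$ meets $\p B_r$. So there are $i<j<l$, with $i,l$ even and $j$ odd, such that $U_i=U_l$. Note that $U_i\subset\Om$. Join $P_i$ to $P_l$ by a simple arc $\sigma$ in the meridian half-plane, with interior in $U_i\cap\{\varrho>0\}$. We show that $U_j$ is compactly contained in $B_{2r}$, which contradicts Lemma \ref{lem:bounded}.

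If $\gamma\subset\ell$, then $U_j$ is confined to the closed region bounded by $\sigma$ and the segment $P_iP_l$, and we are done.

If $\gamma\subset\Gamma\setminus\ell$, take a second arc $\sigma'$ from $P_l$ to $P_i$, independent of $\tau$, which runs alongside $\gamma$ with its interior in the interior of $Z$. We may assume that both arcs are segments normal to $\gamma$ near their endpoints. For small $\tau$ we have $u_\tau=0$ on $\sigma'$. Hence $u_\tau\le u$ on the Jordan curve $\Lambda=\sigma\cup\sigma'\subset B_{2r}\cap\{\varrho>0\}$. The curve $\gamma$ meets $\Lambda$ only at $P_i$ and $P_l$, and it crosses $\Lambda$ at $P_l$. Its part after $P_l$ tends to the axis, and so lies outside $\Lambda$. Therefore $P_j$ lies inside $\Lambda$. Since $u_\tau>u$ in $U_j$, and $P_j\in U_j$, the whole of $U_j$ lies inside $\Lambda$.
\end{proof}

\section{Proof of main theorem}\label{sec:6}

\subsection{Part (a)}
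Homogeneous global minimizers of $J_{F_0}$ satisfy $|\na u|\le1$ by Lemma \ref{lem:cone}. So they are flat by the theorem of \cite{K} quoted in the introduction, and Theorem \ref{thm:open} gives the first assertion. For the second, divide $J_F$ by $F'(0)$ and take $F_0(t)=t$. In this case the flatness of cones for $F_0$ is the theorem of \cite{CJK}. \qed

\subsection{Part (b)}
We first treat exact symmetry.

\begin{thm}\label{thm:axial}
An axially symmetric minimizer of $J_F$ in a ball of $\R^3$ has no singular points.
\end{thm}
\begin{proof}
Singular points lie on $\ell$. If there is one, a blow-up gives an axially symmetric global minimizer $u_1$ which is singular at $0$. All further blow-ups below are taken at singular points, so none of them is flat.

\emph{Step 1: reduction to a minimizer vanishing on the axis.} By Lemma \ref{lem:sign}, the function $u_1(0,z)/|z|$ is monotone on each side of $z=0$, near $0$. Let $c_\pm$ be its one-sided limits. A blow-up $u$ of $u_1$ at $0$ equals $c_\pm|z|$ on the two half-axes. If $c_+>0$ or $c_->0$, then $x\cdot\na u-u$ vanishes on a half-axis contained in $\{u>0\}$. This contradicts Lemma \ref{lem:zeros}(i). So $u=0$ on $\ell$. In particular $\Gamma\cap\ell=\Sing$, and the rest of $\ell$ lies in the interior of $Z$.

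\emph{Step 2: a free boundary curve ends on the axis.} In the open half-plane, $\Gamma$ is a properly embedded one-dimensional manifold. The cluster set of an end of one of its curves is a connected subset of $\Sing\cup\{\infty\}$. By (P5) it is a single point.

Let $K\subset\R^3$ be a component of the interior of $Z$ which meets $\ell$. Since $0\notin K$, there is a point $x_0\in\ell\cap\p K$. This point is a limit of points of $\p K\setminus\ell$. Indeed, otherwise $B_r(x_0)\setminus\ell\subset K$ for some $r$, so that $u=0$ near $x_0\in\Gamma$.

No free boundary curve meeting $\p K$ is closed. For $K$ reaches the axis, and so would lie outside such a curve. The curve would then enclose a bounded component of $\Om$, contrary to the maximum principle.

Choose $r$ such that $\p B_r(x_0)$ contains no singular point. Then only finitely many free boundary curves meet $\p B_r(x_0)$. If all curves meeting $\p K$ had both ends at infinity, only finitely many of them would enter $B_r(x_0)$, and they could not accumulate at $x_0$. Hence some curve $\gamma$ has an end converging to a singular point. We move the origin to that point.

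\emph{Step 3: a conical blow-up.} On $\gamma$ we have $\phi=x\cdot\nu=\pm|x|^2\dot\theta$, where the dot denotes differentiation in arclength and the sign is fixed. By Lemma \ref{lem:sign}, the angle $\theta$ is eventually monotone along $\gamma$, so it has a limit $\theta_1$. By (P3), the free boundary of a blow-up $u_2$ of $u$ at $0$ contains the ray $\{\theta=\theta_1\}$. By \eqref{eq:null}, $\theta_1\ne0,\pi$. On this ray $x\cdot\na u_2-u_2=0$, which contradicts Lemma \ref{lem:zeros}(iii).
\end{proof}

If $u$ is an axially symmetric global minimizer, its blow-downs are axially symmetric. They are regular by Theorem \ref{thm:axial}, so $u$ is flat by Lemma \ref{lem:flat}(i).

Finally, suppose that no $\e$ as in (b) exists. Then there are minimizers $u_k$ in $B_1$ with singular points $x_k\in B_{1/2}$, such that $|u_k\circ R-u_k|\le1/k$ for all rotations $R$ about $\ell$. By (P1) and (P3), along a subsequence $u_k$ converges locally uniformly to an axially symmetric minimizer $u$, and $x_k\to x_0\in\p\{u>0\}$. By Theorem \ref{thm:axial}, $x_0$ is a regular point. So in a small ball about $x_0$, after rescaling, $u$ and hence $u_k$ are as close as we wish to a flat solution. By (P4), $x_k$ is a regular point for large $k$. This contradiction completes the proof. \qed

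\end{document}
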